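\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\dagger}
\newcommand{\Mon}{{\sf Mon}}
\newcommand{\Cou}{{\mathcal C}}
\newcommand{\ub}{{\underline b}}
\newcommand{\uw}{{\underline w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{Monomer correlations and discrete contour sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monomer in the dimer model is a vertex left out of the matching. On the square lattice, and more generally on Temperleyan isoradial graphs, correlations of distant monomers obey a Coulomb law. This was conjectured by Fisher and Stephenson for two monomers and proved by Dub\'edat for any number.

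We give a short proof of this theorem in the same generality. The proof also yields an explicit error term and shows that the multiplicative constant does not depend on the position of the monomers.

The argument follows a single two-valued discrete holomorphic function. Away from its singularities this function is identified by the classical Cauchy formula, and at a singularity it is evaluated by two discrete contour sums. No kernel with monodromy has to be constructed or estimated.
\end{abstract}

\tableofcontents

\section{Introduction}

Perfect matchings of a planar bipartite graph are counted by the determinant of a signed adjacency matrix, as Kasteleyn discovered (\cite{Kas}). Correlations of dimers are then minors of fixed size of the inverse matrix. Correlations of monomers are harder to reach. Deleting two distant vertices forces a change of signs along a line joining them, so that the size of the relevant determinant grows with their distance.

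Fisher and Stephenson (\cite{FS}) conjectured that on the square lattice the correlation of two monomers of opposite colours at distance $d$ is asymptotic to $cd^{-1/2}$, in every direction. Hartwig (\cite{Har}) treated the diagonal direction, and Ciucu obtained Coulomb laws for several families of gaps (see e.g. \cite{Ciu1,Ciu2}). The conjecture was settled by Dub\'edat (Proposition 27 and Theorem 28 in \cite{Dub}), for $2p$ monomers and for all Temperleyan isoradial graphs with angles bounded below. We know of no other proof at this level of generality.

The proof in \cite{Dub} displaces one black monomer at a time and expresses the effect through a kernel inverting the Kasteleyn operator with monodromy. The work lies in the study of that kernel (Sections 6--8 there). It involves random walk couplings and compactness arguments for Green functions with monodromy, three types of special functions, a surgery principle to add pairs of singularities, and matched approximations on mesoscopic scales.

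Here we keep the one-step displacement and dispense with the kernel. The correlations before and after a step are two values of one function $f$, which is discrete holomorphic and two-valued. There is an obvious candidate $\Phi$ for its continuous counterpart, and a single estimate, valid for all $p$, shows that $f/\Phi$ is nearly constant. Two contour sums then give the ratio of the two values. We import only two analytic results, the decay of Kenyon's full-plane kernel and the gradient estimate for discrete harmonic functions; neither involves monodromy. The results of \cite{Dub} on height fields and electric correlators are not discussed.

Several ingredients come from earlier work. The one special function we use was introduced in Lemma 10 of \cite{Dub}, by means of the discrete exponentials of Kenyon and Mercat (\cite{Ken,Mer}). We reprove what we need about it; the asymptotic analysis is of the kind found in \cite{Ken} and the appendix of \cite{CS}. For the Ising model, ratios of spin correlations were read off a spinor at its branch point by Chelkak, Hongler and Izyurov (\cite{CHI}). The idea that one should do so by pairing with a discrete $z^{-1/2}$ alone is due to Chelkak, Izyurov and Mahfouf (\cite{CIM}), and Lemma \ref{Lem:slit} is its counterpart for dimers. Bilinear contour sums go back to Duffin (\cite{Duf1,Duf2}). Our interpolation, and the use we make of its mean-zero jumps, are familiar from nonconforming finite elements (\cite{CR,PS}). What we add is mainly the local bound at a white monomer (Lemmas \ref{Lem:white} and \ref{Lem:local}) and the global estimate (Proposition \ref{Prop:global}).

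Section \ref{sec:back} defines the model and describes the results. Section \ref{sec:hol} collects elementary facts on discrete holomorphic functions. Functions with monodromy are analysed in Section \ref{sec:spin}, and the analysis is applied to monomers in Section \ref{sec:mono}.

\section{Background and overview}\label{sec:back}

\subsection{Dimers and monomers}

\paragraph{Graphs.}
Let $\Lambda$ be an edge-to-edge tiling of $\C$ by rhombi with unit sides, such that
$$(\spadesuit)\qquad\text{all angles lie in $[\eta_0,\pi-\eta_0]$, for a fixed $\eta_0>0$.}$$
Its vertices split into two classes $\Gamma$ and $\Gamma^\dg$, and each edge has one endpoint in each class. The diagonals of the rhombi make $\Gamma$ and $\Gamma^\dg$ into dual isoradial graphs.

Dimers live on the following bipartite graph $M$. Its set of black vertices is $M_B=\Gamma\sqcup\Gamma^\dg$. Its set of white vertices $M_W$ consists of the rhombi, identified with their centres. Its edges are the half-diagonals. Thus each face of $M$ is a quadrilateral containing one edge of $\Lambda$. If $v_0,\dots,v_3$ are the corners of $w$ in counterclockwise order, the nonzero entries in row $w$ of the Kasteleyn matrix are
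$$K(w,v_j)=\tfrac i2(v_{j-1}-v_{j+1}).$$
This is a positive multiple of $v_j-w$, and its modulus is the weight of the edge $(wv_j)$. When $\Lambda$ is the square grid, $M$ is a square lattice with constant weights.

Throughout, $p\geq1$ is the number of monomers of each colour. Unless otherwise indicated, constants $C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $p$ and $\eta_0$. We set
$$\eps(r)=\frac{\log r}{r}\qquad(r\geq3).$$

\paragraph{Infinite volume.}
By a theorem of Kenyon (Section 4 in \cite{Ken}; see also Section 2 in \cite{CS}), for each $w\in M_W$ there is a unique function $K^{-1}(\cdot,w)$ on $M_B$ which vanishes at infinity and satisfies $KK^{-1}(\cdot,w)=\delta_w$. Moreover,
\begin{equation}\label{eq:kenyon}
K^{-1}(v,w)=O(|v-w|^{-1}).
\end{equation}
We define monomer correlations as in Section 8.1 of \cite{Dub}. Let $(\Xi_n)$ be subgraphs exhausting $M$, each enclosed by a simple cycle of the dual graph of $M$ and admitting a perfect matching. Let $K_n$ be the restriction of $K$ to $\Xi_n$, and assume that $K_n^{-1}\to K^{-1}$ pointwise; Temperleyan domains are the standard example. For distinct black vertices $\ub=(b_1,\dots,b_p)$ and distinct white vertices $\uw=(w_1,\dots,w_p)$,
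$$\Mon(\ub,\uw)=\lim_{n\to\infty}\frac{\mathcal Z(\Xi_n\setminus\{b_1,\dots,b_p,w_1,\dots,w_p\})}{\mathcal Z(\Xi_n)},$$
where $\mathcal Z$ is the weighted number of perfect matchings. The existence of the limit is recalled in Section \ref{ss:det}.

\subsection{Main results}

A monomer creates a vortex in the height function. One therefore expects $\Mon$ to behave like the free field correlator of magnetic charges $\pm1$, which is
$$\Cou(\ub,\uw)=\frac{\prod_{i<j}|b_i-b_j|^{1/2}|w_i-w_j|^{1/2}}{\prod_{i,j}|b_i-w_j|^{1/2}}.$$
Say that a family of points is {\em $R$-separated} if all its pairwise distances are at least $R$.
\begin{itemize}
\item Coulomb law (Theorem \ref{Thm:FS}). There are constants $c_p(\Lambda,\uw)>0$ such that, for $R$ large and $(\ub,\uw)$ $R$-separated,
$$\Mon(\ub,\uw)=c_p(\Lambda,\uw)\,\Cou(\ub,\uw)\left(1+O\left(\frac{\log R}R\right)\right).$$
This contains Proposition 27 and Theorem 28 of \cite{Dub}, which are stated for mutually comparable distances and with an error $o(1)$. The case $p=1$ on the square lattice is the Fisher-Stephenson conjecture.
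\item Multiplicative constant (Theorem \ref{Thm:const}). The constant $c_1(\Lambda,w)=c(\Lambda)$ is the same for all $w$, and $c_p(\Lambda,\uw)\to c(\Lambda)^p$ as the white monomers move apart. The first statement, and the second one for the square lattice, were anticipated in \cite{Dub}. This complement is not needed for the Coulomb law.
\end{itemize}

\section{Discrete holomorphic functions}\label{sec:hol}

\subsection{Basic estimates}

Let $f$ take the values $f_0,\dots,f_3$ at the corners $v_0,\dots,v_3$ of $w$. Then $Kf(w)=0$ is equivalent to
\begin{equation}\label{eq:CR}
\frac{f_2-f_0}{v_2-v_0}=\frac{f_3-f_1}{v_3-v_1},
\end{equation}
and in this case we say that $f$ is {\em holomorphic} on $w$. As the diagonals are orthogonal, \eqref{eq:CR} reads $f_3-f_1=i\tan(\theta/2)(f_2-f_0)$, where $\theta$ is the angle at $v_0$.

\paragraph{Real functions.}
We call $f$ {\em real} if it is real on $\Gamma$ and purely imaginary on $\Gamma^\dg$. Equation \eqref{eq:CR} is preserved when $f$ is replaced with $\bar f$ on $\Gamma$ and $-\bar f$ on $\Gamma^\dg$. Hence every solution can be written $g+ig'$, where $g,g'$ are real solutions. To a complex function $\Psi$ we attach the real function
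$$[\Psi]=\Re\Psi\ \text{ on }\Gamma,\qquad[\Psi]=i\Im\Psi\ \text{ on }\Gamma^\dg.$$

\paragraph{Harmonicity.}
If $f$ is holomorphic on all rhombi around a vertex $v$, adding up the equations gives
\begin{equation}\label{eq:harm}
\sum_k\tan(\theta_k/2)\,(f(u_k)-f(v))=0,
\end{equation}
where the $u_k$ are the corners opposite to $v$ and the $\theta_k$ are the angles at $v$. In other words, $f$ is harmonic at $v$ on $\Gamma$ or $\Gamma^\dg$. By Corollary 2.8 in \cite{CS}, if $f$ is harmonic in the disc $B(v,r)$, $r\geq4$, then
\begin{equation}\label{eq:lip}
|f(u_k)-f(v)|\leq \frac Cr\max_{B(v,r+2)}|f|.
\end{equation}

\paragraph{Circles.}
Under $(\spadesuit)$, a unit disc meets $O(1)$ rhombi, and the centre of a rhombus is at distance $\asymp1$ from its sides. For $r\geq10$, let $\gamma_r(z)$ be the outer boundary of the union of the rhombi which meet the open disc $B(z,r)$, oriented counterclockwise. It is a simple cycle of $\Lambda$ with $O(r)$ edges, at distance between $r$ and $r+2$ from $z$.

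\subsection{Interpolation and contour sums}

For a cycle $\gamma=(v_0,\dots,v_n=v_0)$ of $\Lambda$ and two functions with values $f_k,g_k$ at $v_k$, set
\begin{align*}
P_\gamma(f,g)&=\sum_{k=0}^{n-1}(f_k+f_{k+1})(g_k+g_{k+1})(v_{k+1}-v_k),\\
Q_\gamma(f,g)&=\sum_{k=0}^{n-1}(f_kg_{k+1}-f_{k+1}g_k).
\end{align*}
Each summand changes sign when its edge is reversed.

\begin{Lem}\label{Lem:rhombus}
Let $f,g$ be holomorphic on a rhombus $w$.
\begin{enumerate}
\item There is a polynomial $F$ in $z$, of degree at most one, which equals $f_k+f_{k+1}$ at the midpoint of each side $(v_kv_{k+1})$. Its derivative is twice the quotient \eqref{eq:CR}.
\item $P_{\partial w}(f,g)=Q_{\partial w}(f,g)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\delta$ be the quotient \eqref{eq:CR} and set $F(z)=\frac12\sum_jf_j+2\delta(z-w)$. The midpoint of $(v_0v_1)$ is $w+\frac14(v_0-v_2)+\frac14(v_1-v_3)$, where $F=f_0+f_1$. The other sides are similar.

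Let $G$ be the polynomial attached to $g$, and let $\beta=v_1-v_0$, $\beta'=v_3-v_0$. Central differences are exact for the quadratic polynomial $FG$. So the two sides parallel to $\beta$ contribute $-\beta\beta'(FG)'(w)$ to $P_{\partial w}$, and the other two contribute the opposite. Finally $Q_{\partial w}=(f_2-f_0)(g_3-g_1)-(f_3-f_1)(g_2-g_0)$, which vanishes by \eqref{eq:CR}.
\end{proof}

\section{Discrete holomorphic functions with monodromy}\label{sec:spin}

Let $S$ be a finite, $10$-separated set of {\em singularities}, each of which is a vertex of $\Lambda$, the midpoint of an edge of $\Lambda$, or the centre of a rhombus. Consider the double cover of $\C$ branched over $S$. A rhombus whose centre is not in $S$ has two lifts, obtained by lifting its interior and taking the closure.

A {\em spinor over $S$} is a function on the preimage of $M_B$ which changes sign when the sheets are exchanged, and is holomorphic on the lifts of all such rhombi. In particular it vanishes at a singular vertex, and no equation is imposed on a singular rhombus. Its modulus is a function on $M_B$. Equation \eqref{eq:harm} holds at every vertex other than a singular vertex, an endpoint of a singular edge, or a corner of a singular rhombus. Away from these vertices, $|f|$ is therefore subharmonic on $\Gamma$ and on $\Gamma^\dg$.

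We shall pair two spinors only in regions over which their covers can be identified. Each summand of $P_\gamma$ or $Q_\gamma$ is then computed on a lift of its edge, and does not depend on the choice of that lift.

\subsection{A special spinor}

For an edge $e$ of $\Lambda$, we write $v_+\in\Gamma$ and $v_-\in\Gamma^\dg$ for its endpoints, $x$ for its midpoint, and $\alpha=v_+-v_-$. We orient $e$ from $v_-$ to $v_+$ and set
$$\Phi_e(z)=\left(\frac{2\alpha}{\pi(z-x)}\right)^{1/2}.$$

\begin{Lem}\label{Lem:phi}
There is a real spinor $\varphi_e$ over $\{x\}$ such that
$$\varphi_e(v)=[\Phi_e](v)+O(|v-x|^{-5/2}),$$
and such that $\varphi_e(v_+)=1$ and $\varphi_e(v_-)=i$ on one lift of the rhombus to the right of $e$.
\end{Lem}
\begin{proof}
After a rigid motion, $v_\pm=\pm\frac12$. Define rational functions $E(\cdot,v)$, $v\in M_B$, by
$$E(\lambda,v_\pm)=\frac1{1\pm\lambda},\qquad E(\lambda,v+\beta)=\frac{1-\lambda\beta}{1+\lambda\beta}\,E(\lambda,v)\quad\text{for each edge $(v,v+\beta)$ of $\Lambda$}.$$
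This is consistent around each rhombus. On a rhombus with sides $\beta,\beta'$ issuing from $v$, both quotients in \eqref{eq:CR} equal $-2\lambda E(\lambda,v)/((1+\lambda\beta)(1+\lambda\beta'))$. Thus $E(\lambda,\cdot)$ is holomorphic.

{\bf Step 1.} Fix a unit complex number $\zeta$. If the increment of a function on $M_B$ along an edge depends only on the edge vector, then it has a continuous extension to $\C$ which is real-affine on each rhombus. We apply this remark to two functions.

The first is the order $n(v)$ of $E(\cdot,v)$ at $\lambda=\bar\zeta$, counted negatively for a pole. Its increment is $\pm1$ along an edge vector $\pm\zeta$, and $0$ along the others. So its extension is nondecreasing in the direction $\zeta$. It vanishes at the point where the ray $\zeta\R_+$ leaves $e$, and is thus nonnegative on the ray from that point on. Its values at the corners of a rhombus are integers differing by at most $1$. Consequently:
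\begin{equation}\label{eq:nopole}
\begin{array}{c}
\text{if $\zeta\R_+$ contains $v$, or meets the interior of a rhombus with corner $v$,}\\
\text{then $E(\cdot,v)$ has no pole on $\bar\zeta\R_+$.}
\end{array}
\end{equation}
(All poles lie on the unit circle.)

The second is $\ell(v)=\log|E(t\bar\zeta,v)|+k\Re(\bar\zeta v)$, where $0<t<1$ and $k=2t/(1+t^2)\geq t$. Its increment along $\beta$ is $-g(\Re(\bar\zeta\beta))$, where $g(y)=\artanh(ky)-ky$ is odd and increasing. So its increment along a diagonal $\beta+\beta'$ with $\Re(\bar\zeta(\beta+\beta'))\geq0$ is nonpositive. By orthogonality, $\zeta$ is a nonnegative combination of the two diagonals of any rhombus, oriented in this way. Hence the extension of $\ell$ is nonincreasing in the direction $\zeta$. At the origin it equals $-\frac12\log|1-t^2\bar\zeta^2|$, so that
\begin{equation}\label{eq:expbound}
|E(t\bar\zeta,v)|\leq(1-t^2)^{-1/2}e^{-t|v|}\qquad\text{for }\zeta=v/|v|,\ 0<t<1.
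\end{equation}

{\bf Step 2.} With $\zeta=v/|v|$, set
$$\varphi_e(v)=\frac1\pi\int_0^{\bar\zeta\infty}\lambda^{-1/2}E(\lambda,v)\,d\lambda=\frac{\zeta^{-1/2}}\pi\int_0^\infty t^{-1/2}E(t\bar\zeta,v)\,dt,$$
where the sign of $\zeta^{-1/2}$ is given by the lift of $v$. The integral converges by \eqref{eq:nopole}, since $E(\lambda,v)$ decays like $1/\lambda$. Let $v$ be a corner of $w$. By \eqref{eq:nopole}, no pole is met when $\zeta$ is turned from the direction of $v$ to that of $w$ through the directions of the segment $[v,w]$. The four corners of $w$ may thus share one ray of integration, and $\varphi_e$ is a spinor. Since $\int_0^\infty t^{-1/2}(1+t)^{-1}dt=\pi$, taking $\arg\zeta=0$ and $\arg\zeta=-\pi$ gives the values $1$ and $i$ on the rhombus below $e$.

{\bf Step 3.} By induction along edges, $E(1/\bar\lambda,v)=\pm\overline{\lambda E(\lambda,v)}$, with $+$ on $\Gamma$ and $-$ on $\Gamma^\dg$. Substituting $1/t$ for $t$ on $(1,\infty)$, we find $\varphi_e=[I]$, where
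$$I(v)=\frac{2\zeta^{-1/2}}\pi\int_0^1t^{-1/2}E(t\bar\zeta,v)\,dt.$$
In particular $\varphi_e$ is real, and it is bounded by \eqref{eq:expbound}. Let $r=|v|$ be large. By \eqref{eq:expbound}, the range $t\geq r^{-1/2}$ contributes $O(e^{-\sqrt r})$. For $t\leq r^{-1/2}$, expanding the logarithm along a path of $O(r)$ edges gives $E(t\bar\zeta,v)=e^{-2rt}(1+O(t^2+rt^3))$. The integral is therefore $\sqrt{\pi/(2r)}+O(r^{-5/2})$, as required.
\end{proof}

Contour sums against $\varphi_e$ on a large circle are Riemann sums.

\begin{Lem}\label{Lem:riemann}
Let $\gamma=\gamma_r(z_0)$ with $|z_0-x|\leq1$. Let $\Psi$ be holomorphic, with monodromy $-1$ and $|\Psi|\leq A$, in the annulus $\frac34r<|z-z_0|<\frac54r$. If $f=[\Psi]+O(A\eps(r))$ on $\gamma$, then
\begin{align*}
P_\gamma(f,\varphi_e)&=\oint_\gamma\Psi\Phi_e\,dz+O(Ar^{1/2}\eps(r)),\\
Q_\gamma(f,\varphi_e)&=i\Im\oint_\gamma\Psi\Phi_e'\,dz+O(Ar^{-1/2}\eps(r)).
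\end{align*}
\end{Lem}
\begin{proof}
Write $g=\varphi_e$, and note that $\Psi'=O(A/r)$ on $\gamma$. For $z$ on the edge $(v_kv_{k+1})$ we have $f_k+f_{k+1}=\Psi(z)+O(A\eps(r))$ and $g_k+g_{k+1}=\Phi_e(z)+O(r^{-3/2})$. This gives the first line.

Next, $Q_\gamma=\sum_kf_k(g_{k+1}-g_{k-1})$. Up to $O(Ar^{-3/2}\eps(r))$, the $k$-th term is an integral over the two edges of $\gamma$ at $v_k$. The integrand is $i\Re\Psi\,d\Im\Phi_e$ if $v_k\in\Gamma$, and $i\Im\Psi\,d\Re\Phi_e$ if $v_k\in\Gamma^\dg$. Each edge is counted once with each integrand, which gives the second line.
\end{proof}

\subsection{Behaviour near a singularity}

The same sums can be computed exactly by shrinking the contour. In the next two lemmas, $f$ is a real spinor, $s$ is one of its singularities, and $\gamma=\gamma_r(s)$ neither meets nor surrounds any other singularity.

\begin{Lem}\label{Lem:slit}
Suppose that $s$ is the midpoint of $e$. On the lift singled out in Lemma \ref{Lem:phi}, write $f(v_+)=f_+$ and $f(v_-)=if_-$, with $f_\pm\in\R$. Then
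$$P_\gamma(f,\varphi_e)=2i\alpha(f_++f_-),\qquad Q_\gamma(f,\varphi_e)=-2i(f_+-f_-).$$
\end{Lem}
\begin{proof}
Add up the identities of Lemma \ref{Lem:rhombus} over the rhombi inside $\gamma$. All inner edges cancel except $e$. Thus each contour sum equals its summand for $(v_-v_+)$ computed in the right rhombus, minus the same summand computed in the left rhombus. Lifts of these two rhombi which agree at $v_+$ are on opposite sheets at $v_-$. Hence
$$P_\gamma=\alpha(f_++if_-)(1+i)-\alpha(f_+-if_-)(1-i),\qquad Q_\gamma=2(if_--if_+).\qedhere$$
\end{proof}

Now suppose that $s$ is the centre of a rhombus $w$. Let $e$ be a side of $w$, let $e'$ be the other side at $v_+$, and let $\theta$ be the angle between them. Outside $w$, the covers branched at $w$, at the midpoint of $e$, and at the midpoint of $e'$ can be identified. Let $K_ef$ be the value of $Kf(w)$ computed on a lift of $w$ to the second cover, that is, by following $f$ along the three sides other than $e$. It vanishes exactly when $f$ is a spinor with its singularity at the midpoint of $e$ rather than at $w$.

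\begin{Lem}\label{Lem:white}
There is $\kappa\in\R$ such that $K_e(f-\kappa\varphi_{e'})=0$, and
$$|\Re(\bar\alpha P_\gamma(f,\varphi_e))|=4|\kappa|\sin(\theta/2)=2|K_ef|.$$
\end{Lem}
\begin{proof}
Following a function along the sides other than $e'$, instead of the sides other than $e$, changes the sign of its value at $v_+$ relative to the other three corners. As $K_{e'}\varphi_{e'}=0$, we get $|K_e\varphi_{e'}|=2|K(w,v_+)|=2\sin(\theta/2)$. On real functions, $K_e$ takes values in the line $(v_+-w)\R$. So $\kappa=K_ef/K_e\varphi_{e'}$ is real, and the second equality holds.

By Lemma \ref{Lem:slit}, $\bar\alpha P_\gamma(f-\kappa\varphi_{e'},\varphi_e)$ is purely imaginary. By Lemma \ref{Lem:rhombus}, $P_\gamma(\varphi_{e'},\varphi_e)$ does not depend on the radius of $\gamma$. Letting the radius go to infinity in Lemma \ref{Lem:riemann} shows that it equals $\pm4i\sqrt{\alpha\alpha'}$, where $\alpha'=\alpha e^{\pm i\theta}$ is the vector of $e'$. This gives the first equality.
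\end{proof}

\begin{Lem}\label{Lem:local}
Let $L\geq10$, and let $f$ be a real spinor whose only singularity in $B(s,4L)$ is $s$. Let $m$ be the maximum of $|f|$ on $\{L\leq|v-s|\leq2L\}$. Then, in $B(s,L)$, we have $|f|\leq m$ if $s$ is a vertex of $\Lambda$, and $|f|\leq C\sqrt L\,m$ otherwise.
\end{Lem}
\begin{proof}
If $s$ is a vertex, then $f(s)=0$ and the maximum principle applies to $|f|$.

In the other cases take $\gamma=\gamma_L(s)$. It has $O(L)$ edges, on which $\varphi_e=O(L^{-1/2})$, so that $P_\gamma(f,\varphi_e)$ and $Q_\gamma(f,\varphi_e)$ are $O(\sqrt L\,m)$. If $s$ is the midpoint of $e$, Lemma \ref{Lem:slit} gives $f_\pm=O(\sqrt L\,m)$, and the maximum principle takes care of the other vertices. If $s$ is a centre, Lemma \ref{Lem:white} gives $\kappa=O(\sqrt L\,m)$. Then $\kappa\varphi_{e'}$ is $O(m)$ on the annulus and $O(\sqrt L\,m)$ inside it, and we apply the previous case to $f-\kappa\varphi_{e'}$.
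\end{proof}

\subsection{More singularities}\label{ss:more}

We turn to the configuration that arises when a black monomer crosses the edge $e$, with midpoint $x$. Let
$$S=\{x,b_2,\dots,b_p,w_1,\dots,w_p\},\qquad\Phi(z)=\prod_{s\in S}(z-s)^{q_s/2},$$
where $q_s=1$ for $s\in\{b_2,\dots,b_p\}$ and $q_s=-1$ otherwise. Set also
$$\mu(z)=\prod_{s\in S}(3+|z-s|)^{q_s/2},\qquad\rho(z)=3+\dist(z,S).$$
Both $|\Phi|$ and $\mu$ are equivalent to $1/|z|$ at infinity. We call a spinor {\em decaying} if $|vf(v)|$ is bounded.

\begin{Prop}\label{Prop:global}
There is $R_0=R_0(p,\eta_0)$ with the following property. If $S$ is $R_0$-separated and $f\neq0$ is a real decaying spinor over $S$, then for some $h\in\C\setminus\{0\}$,
$$f(v)=[h\Phi](v)+O\big(|h\Phi(v)|\,\eps(\rho(v))\big)\qquad\text{whenever }\dist(v,S)\geq10.$$
\end{Prop}
\begin{proof}
Let $N=\sup|f|/\mu$, which is positive and finite. We first prove the estimate with $N$ in place of $|h|$ in the error term, and then show that $N=O(|h|)$.

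{\bf Step 1.} Call a rhombus {\em regular} if it is at distance at least $5$ from $S$. On each lift of a regular rhombus, let $F$ be the polynomial of Lemma \ref{Lem:rhombus}. There we have
\begin{equation}\label{eq:regular}
|\Phi|\asymp\mu,\qquad\Phi'=O(\mu/\rho),\qquad F=O(N\mu),\qquad F'=O(N\mu/\rho).
\end{equation}
The last bound is trivial for bounded $\rho$. Otherwise it follows from \eqref{eq:lip} in a disc of radius $\rho/2$, over which the cover is trivial and $\mu$ varies by a bounded factor. The quotient $H=F/\Phi$ is single-valued and holomorphic on each regular rhombus, and $H=O(N)$.

Let $z\neq z'$ be centres of regular rhombi and set
$$\psi(\zeta)=\frac1{\Phi(\zeta)}\left(\frac1{\zeta-z}-\frac1{\zeta-z'}\right).$$
Integrate $F\psi\,d\zeta$ around each regular rhombus inside a large circle $\gamma_r(0)$. By the residue theorem, the total is $2i\pi(H(z)-H(z'))$. We now group the terms by edges.
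\begin{itemize}
\item The contribution of $\gamma_r(0)$ vanishes as $r\to\infty$, since $F\psi$ decays like $|\zeta|^{-2}$.
\item There are $O(1)$ edges bordering a rhombus which is not regular. They lie within bounded distance of $S$ and contribute $O(N/\rho(z)+N/\rho(z'))$.
\item An edge between two regular rhombi, with midpoint $\zeta_0$, contributes $\int J\psi\,d\zeta$, where $J$ is the jump of $F$ across it. By Lemma \ref{Lem:rhombus}, $J$ is affine and vanishes at $\zeta_0$. So it has mean zero, and it is $O(N\mu/\rho)$. We may therefore replace $\psi$ with $\psi-\psi(\zeta_0)$. Bounding $\psi'$ by \eqref{eq:regular}, we see that the contribution is at most
$$CN\sum_{y\in\{z,z'\}}\left(\frac1{\rho(\zeta_0)^2|\zeta_0-y|}+\frac1{\rho(\zeta_0)|\zeta_0-y|^2}\right).$$
\end{itemize}
To add up the last bounds, use $\rho^{-j}\leq\sum_{s\in S}(3+|\cdot-s|)^{-j}$ and the comparison with an integral
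$$\sum_{\zeta_0}(3+|\zeta_0-s|)^{-j}|\zeta_0-y|^{j-3}=O(\eps(3+|y-s|)),\qquad j=1,2.$$
We obtain $|H(z)-H(z')|\leq CN(\eps(\rho(z))+\eps(\rho(z')))$. Thus $H(z')$ has a limit $h=O(N)$ as $z'\to\infty$, and $H(z)=h+O(N\eps(\rho(z)))$.

Since $f$ is real, its value at a corner is the real part, or $i$ times the imaginary part, of the value of $F$ at an adjacent midpoint. With \eqref{eq:regular}, this gives
\begin{equation}\label{eq:withN}
f(v)=[h\Phi](v)+O\big(N\mu(v)\eps(\rho(v))\big)\qquad\text{for }\dist(v,S)\geq10.
\end{equation}

{\bf Step 2.} Let $L\geq10$, assume that $S$ is $4L$-separated, and let $N_L$ be the supremum of $|f|/\mu$ over the vertices at distance at least $L$ from $S$. By \eqref{eq:withN},
$$N_L\leq C|h|+CN\eps(L).$$
In $B(s,2L)$ we have $\mu(v)\asymp\mu(s)(3+|v-s|)^{q_s/2}$. In the notation of Lemma \ref{Lem:local}, this gives $m\leq CN_L\mu(s)L^{q_s/2}$. We apply that lemma in $B(s,L)$.
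\begin{itemize}
\item If $q_s=1$, then $s$ is a vertex, so $|f|\leq CN_L\mu(s)\sqrt L$; and $\mu\geq\mu(s)/C$.
\item If $q_s=-1$, then $|f|\leq CN_L\mu(s)$; and $\mu\geq\mu(s)/(C\sqrt L)$.
\end{itemize}
In both cases $|f|/\mu\leq C\sqrt L\,N_L$ in $B(s,L)$. Consequently,
$$N\leq C\sqrt L\,|h|+CN\frac{\log L}{\sqrt L},$$
where $C$ does not depend on $L$. Fix $L$ so that the last term is at most $N/2$, and take $R_0=4L$. Then $N=O(|h|)$; in particular $h\neq0$.
\end{proof}

Comparing the two evaluations of the contour sums now gives the values of $f$ at the ends of $e$.

\begin{Prop}\label{Prop:ratio}
After increasing $R_0$, the following holds. Let $S$ be $R_0$-separated and let $f\neq0$ be a decaying spinor over $S$. Then $f$ is a complex multiple of a real spinor, $f(v_\pm)\neq0$, and
$$\log\left|\frac{f(v_+)}{f(v_-)}\right|=\Re(\alpha\xi)+O\left(\frac{\eps(d)}d\right),\qquad\text{where }\ \xi=\frac12\sum_{s\in S\setminus\{x\}}\frac{q_s}{x-s},\quad d=\dist(x,S\setminus\{x\}).$$
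\end{Prop}
\begin{proof}
Assume first that $f$ is real. Write $h\Phi=U\Phi_e$, where $U$ is holomorphic in $B(x,d)$, and let $a=U(x)\neq0$. Then $U'(x)=a\xi$, and $|U|\asymp|a|$ in $B(x,\frac34d)$. On $\gamma=\gamma_{d/2}(x)$, the residue theorem gives
$$\oint_\gamma U\Phi_e^2\,dz=4i\alpha a,\qquad\oint_\gamma U\Phi_e\Phi_e'\,dz=-2i\alpha a\xi.$$
By Proposition \ref{Prop:global}, Lemma \ref{Lem:riemann} applies to $\Psi=h\Phi$ with $A=C|a|d^{-1/2}$. Comparing with Lemma \ref{Lem:slit}, we get
\begin{equation}\label{eq:values}
f_++f_-=2a+O(|a|\eps(d)),\qquad f_+-f_-=\Re(\alpha a\xi)+O(|a|\eps(d)/d).
\end{equation}
Recall that $\xi=O(1/d)$. For $R_0$ large it follows that $f_\pm=a(1+O(\eps(d)))\neq0$. In the second relation we may then replace $a$ with the real number $\frac12(f_++f_-)$, which yields
$$\frac{f_+-f_-}{f_++f_-}=\frac12\Re(\alpha\xi)+O(\eps(d)/d).$$
This is the stated estimate.

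We have shown in particular that $f\mapsto f_+$ is injective on real decaying spinors. They thus form a real space of dimension at most one, and the general case follows by writing $f=g+ig'$ with $g,g'$ real.
\end{proof}

\section{Monomer correlations}\label{sec:mono}

\subsection{Determinants}\label{ss:det}

\paragraph{Defect lines.}
We recall the classical determinantal formula (\cite{FS}; Section 8.1 in \cite{Dub}), together with its proof. For each monomer, mark either the monomer itself or a point in an adjacent face of $M$. Join the marked points in pairs by $p$ disjoint polygonal cuts, in general position with respect to $M$. Let $K^\sigma$ be obtained from $K$ by changing the sign of an entry each time a cut crosses the corresponding edge. Let $K'$ be obtained from $K^\sigma$ by replacing row $w_j$ with the indicator of $b_j$, for each $j$.

For $n$ large, let $K'_n$ be the restriction of $K'$ to $\Xi_n$. The nonzero terms of $\det K'_n$ correspond to the perfect matchings of $\Xi_n$ with the monomers removed, and their moduli are the weights of these matchings. We check that they all have the same argument.

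The alternating product of the entries of $K$ around a face of $M$ is negative, because the diagonals of a rhombus are orthogonal. By Euler's formula, a simple cycle of length $2k$ surrounding $j$ vertices surrounds $k+j-1$ faces. So its alternating product has sign $(-1)^{k+j-1}$. Suppose now that this cycle occurs in the superposition of two matchings. Then $j$ has the parity of the number of monomers inside it, which is also the parity of its number of crossings with the cuts. The alternating product of $K^\sigma$ thus has sign $(-1)^{k-1}$, and this compensates the signature of a $k$-cycle.

The ratio of partition functions is therefore $|\det(K'_nK_n^{-1})|$. Let $T\subset M_W$ be a finite set containing the $w_j$ and all rows in which $K^\sigma\neq K$. Outside $T$, the rows of $K_n'K_n^{-1}$ are those of the identity. We may thus pass to the limit:
\begin{equation}\label{eq:det}
\Mon(\ub,\uw)=|\det(K'K^{-1})_{T\times T}|.
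\end{equation}

\paragraph{Cofactors.}
Let $e$ and $S$ be as in Section \ref{ss:more}, with $S$ being $R_0$-separated. Write $\Mon_\pm$ for $\Mon(\ub,\uw)$ with $b_1=v_\pm$.

\begin{Lem}\label{Lem:cofactor}
We have $\Mon_\pm>0$, and there is a decaying spinor $f$ over $S$ such that $|f(v_\pm)|=\Mon_\pm$.
\end{Lem}
\begin{proof}
Take $S$ as the set of marked points, for both positions of $b_1$. The two matrices $K'_\pm$ then differ only in row $w_1$. For $\nu\in\C^T$, set
$$f_\nu=\sum_{\tau\in T}\nu_\tau K^{-1}(\cdot,\tau).$$
Then $Kf_\nu=\nu$ (extended by zero), so that $f_\nu\neq0$ if $\nu\neq0$, and $K'_\pm f_\nu=0$ outside $T$.

Suppose that $K'_\pm f_\nu$ also vanishes on $T\setminus\{w_1\}$. Then $f_\nu$ vanishes at $b_2,\dots,b_p$, and $K^\sigma f_\nu$ vanishes away from $w_1,\dots,w_p$. This says precisely that $f_\nu$ is the restriction of a spinor over $S$ to one sheet of the cut plane. That spinor is decaying by \eqref{eq:kenyon}.

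Let $\nu$ be the vector of cofactors of row $w_1$ in $(K'_\pm K^{-1})_{T\times T}$, which is the same for both signs. It is annihilated by the other rows, so $f=f_\nu$ is a decaying spinor. Expanding \eqref{eq:det} along row $w_1$ gives $\Mon_\pm=|f(v_\pm)|$.

If one of the two determinants vanished, a null vector $\nu$ of its matrix would produce a nonzero decaying spinor vanishing at $v_+$ or at $v_-$. This is excluded by Proposition \ref{Prop:ratio}.
\end{proof}

\subsection{Displacing the black monomers}

It remains to add up the one-step variations.

\begin{Thm}\label{Thm:FS}
There are constants $R_1,C$, depending only on $p$ and $\eta_0$, such that the following holds. For each $R_1$-separated $p$-tuple $\uw$ of white vertices, there is $c_p(\Lambda,\uw)>0$ such that
$$\left|\frac{\Mon(\ub,\uw)}{c_p(\Lambda,\uw)\,\Cou(\ub,\uw)}-1\right|\leq C\,\frac{\log R}R$$
whenever $R\geq R_1$ and $(\ub,\uw)$ is $R$-separated.
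\end{Thm}
\begin{proof}
Fix $\uw$. By Lemma \ref{Lem:cofactor}, $\Theta(\ub)=\log(\Mon(\ub,\uw)/\Cou(\ub,\uw))$ is finite for sufficiently separated configurations. When $b_1$ moves from $v_-$ to $v_+$, Taylor's formula shows that $\log\Cou$ varies by $\Re(\alpha\xi)+O(d^{-2})$. By Lemma \ref{Lem:cofactor} and Proposition \ref{Prop:ratio}, $\Theta$ thus varies by $O(\eps(d)/d)$. By symmetry, the same holds for each black monomer.

Consider two $R$-separated configurations which differ in the position of one black monomer. Join the two positions by a segment. Whenever the segment crosses one of the disjoint discs of radius $R/3$ around the other monomers, replace the chord with an arc. For $R_1$ large, this curve is followed at bounded distance by a path of $\Lambda$ which stays at distance at least $R/4\geq R_0$ from the other monomers, and makes $O(t)$ steps within distance $t$ of each of them. Along this path, $\Theta$ varies by at most
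$$C\sum_{k\geq0}\eps(2^kR/4)=O(\eps(R)).$$

Any two $R$-separated configurations with white monomers $\uw$ are connected by $2p$ such moves, through a configuration with very remote black monomers. So the oscillation of $\Theta$ on $R$-separated configurations is $O(\eps(R))$.

If $p=1$, it follows that $\Theta(b)$ converges as $b\to\infty$, and we take its limit as $\log c_1(\Lambda,w)$. If $p\geq2$, we take as $\log c_p(\Lambda,\uw)$ the value of $\Theta$ at any one configuration which is as well separated as $\uw$ itself.
\end{proof}

\subsection{The multiplicative constant}

The identity of Lemma \ref{Lem:white} also lets us compare different positions of a white monomer.

\begin{Thm}\label{Thm:const}
The constant $c_1(\Lambda,w)=c(\Lambda)$ does not depend on $w$. For fixed $\Lambda$ and $p$,
$$\Mon(\ub,\uw)=c(\Lambda)^p\,\Cou(\ub,\uw)\,(1+o(1))$$
as $R\to\infty$, uniformly over $R$-separated configurations.
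\end{Thm}
\begin{proof}
{\bf Step 1.} Let $w,w'$ be two rhombi with a common side $e$, with midpoint $y$ and vector $\alpha$. Crossing rhombi from one side to the opposite side, starting at $e$, we meet a sequence of edges parallel to $e$ which goes to infinity. Every second one has vector $\alpha$. Let $e_0$ be such an edge, let $x$ be its midpoint and $b$ its endpoint in $\Gamma$, and assume that $d=|x-w|$ is large.

A cut from $x$ to $y$ defines a matrix $K^\sigma$. This matrix does not change if the cut is prolonged to $w$ or to $w'$ inside the face of $M$ containing $y$. Take $T$ containing $w$ and $w'$, and set $D=\det(K^\sigma K^{-1})_{T\times T}$. Let $f$ be the spinor over $\{x,w\}$ built from cofactors in Lemma \ref{Lem:cofactor}. Expanding $D$ along row $w$, we get
$$|K_ef|=|K^\sigma f(w)|=|D|,\qquad|f(b)|=\Mon(b,w).$$
After multiplication by a phase, $f$ is real. In the proof of Proposition \ref{Prop:ratio}, applied to $e_0$, we have $\Phi(z)=(z-x)^{-1/2}(z-w)^{-1/2}$ and
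$$a^2=\frac{\pi h^2}{2\alpha(x-w)}.$$
Moreover $a=\pm|f(b)|(1+O(\eps(d)))$ by \eqref{eq:values}.

Now apply Lemma \ref{Lem:riemann} on $\gamma=\gamma_{d/2}(w)$. Replacing $y$ with $w$ in $\Phi_e$ causes a relative error $O(1/d)$ there, so that
$$P_\gamma(f,\varphi_e)=\pm2i\pi h\left(\frac{2\alpha}{\pi(w-x)}\right)^{1/2}+O(|a|\eps(d))=\pm4\alpha a+O(|a|\eps(d)).$$
By Lemma \ref{Lem:white},
$$|D|=2\,\Mon(b,w)\,(1+O(\eps(d))).$$
The same relation holds for $w'$, with the same $D$. Letting $d\to\infty$ gives $c_1(\Lambda,w)=c_1(\Lambda,w')$.

{\bf Step 2.} Fix $r\geq R_1$, and let $\uw$ be $R$-separated with $R\gg r$. Choose black vertices $\tilde b_j$ with $r\leq|\tilde b_j-w_j|\leq r+2$, and join $\tilde b_j$ to $w_j$ by a cut of length $O(r)$. In \eqref{eq:det}, $T$ can then be taken to be a union of $p$ clusters of size $O(r)$, one near each $w_j$. The diagonal blocks are the matrices of the individual pairs. By \eqref{eq:kenyon}, their entries are bounded and all other entries are $O(1/R)$. Hence, for fixed $r$ and $R\to\infty$,
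$$\frac{\Mon(\underline{\tilde b},\uw)}{\Cou(\underline{\tilde b},\uw)}=\prod_{j=1}^p\Mon(\tilde b_j,w_j)\,|\tilde b_j-w_j|^{1/2}+o(1).$$
By Theorem \ref{Thm:FS} and Step 1, the left-hand side is $c_p(\Lambda,\uw)(1+O(\eps(r)))$ and the product is $c(\Lambda)^p(1+O(\eps(r)))$. Letting $R\to\infty$ and then $r\to\infty$, we find $c_p(\Lambda,\uw)\to c(\Lambda)^p$, uniformly in $\uw$. With Theorem \ref{Thm:FS}, this completes the proof.
\end{proof}

\end{document}
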